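\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\algrenewcommand\textproc{}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spann}{\mathrm{span_F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\est}{est}

\title{Fr\'echet Decomposition in Linear Time: A Simple Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
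\maketitle

\begin{abstract}
In this paper, we give a short proof of the approximation scheme of Driemel, H\"ockendorff, Psarros and Sohler for the Fr\'echet decomposition problem with one base curve. Given $n$ time series of length $m$, one seeks a curve of length $l$ whose scalar multiples fit the input best, measured by the sum of discrete Fr\'echet distances. Our algorithm solves the heavier half of the input recursively and then searches a grid around the result. Its analysis needs two lemmas, each proved in a few lines from the triangle inequality. It is deterministic and computes a $(1+\eps)$-approximation in time $O(l/\eps)^l\cdot nml$. For constant $l$ and $\eps$ this improves the known bound from $\tilde O(n^2+nm)$ to $O(nm)$. Separately, we give short proofs of the same authors' results on $k$ base curves that are fixed or chosen from a finite candidate set.
\end{abstract}

\section{Introduction}

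Principal component analysis describes a collection of signals as weighted sums of a few base signals. It compares signals coordinate by coordinate, so it can miss a common pattern that appears at different times or speeds. Driemel, H\"ockendorff, Psarros and Sohler~\cite{DHPS26} recently proposed a variant in which the base signals may be warped in time and the error is measured by the discrete Fr\'echet distance $d_F$. In the case of one component, we are given a set $P\subset\RR^m$ of $n$ time series and look for a base curve $b\in\RR^l$ that minimizes
\[
\sum_{x\in P}\min_{w\in\RR} d_F(x,wb).
\]
Their main theorem states that a $(1+\eps)$-approximation can be computed deterministically in time
\begin{equation}\label{eq:old}
O(l/\eps)^l\cdot O(nm^{4.5}l^2)+\tilde O(n^2ml),
\end{equation}
and, with an additional dimension reduction, in time $\tilde O(n^2+nm)$ for constant $l$ and $\eps$. The purpose of this paper is to prove this theorem in a simpler way. The simpler algorithm also improves both running times.

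\subsection{Related work}

The only earlier proof we know of is the one in~\cite{DHPS26}. It first shows, through four lemmas and a case analysis on signs and extreme values, that restricting the weights of normalized curves to $\pm1$ loses a factor of at most $10$. It then obtains a $30$-approximation by testing the optimal simplification~\cite{BJWYZ08} of every input curve. An argument by Markov's inequality places the optimum near this solution, and a grid around it is searched. Each grid curve is evaluated exactly, by constructing a hyperplane arrangement and solving a dynamic program and a linear program in every cell. The near-linear dependence on $m$ comes from the dimension reduction of Driemel et al.~\cite{DHPS25}; see also~\cite{DHPSY26}.

We keep two ideas from~\cite{DHPS26}: normalizing by the $\ell_\infty$ norm, and searching a grid around the entries of a rough solution, with radius proportional to its cost divided by the total norm of the input. Grid searches of this kind were used earlier in Fr\'echet clustering~\cite{DKS16,BDS19}. Our bound on the weights is the classical argument for normalized vectors of Massera and Sch\"affer~\cite{MS58} and Dunkl and Williams~\cite{DW64}. A version for non-negative weights appears in~\cite{DHPS26}. Weighting points by their norm is familiar from Euclidean line fitting~\cite{SV07}, and Narayanan~\cite{N18} used halving recursions to obtain deterministic algorithms for $1$-center clustering with outliers. The base case of our recursion uses the farthest-point rule of Gonzalez~\cite{G85}.

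\subsection{Results \& High Level Approach}

Our main result is the following. All algorithms in this paper are deterministic, and running times count arithmetic operations and comparisons on real numbers.
\begin{itemize}
\item For one base curve, a $(1+\eps)$-approximation can be computed in time $O(l/\eps)^l\cdot nml$ (Theorem~\ref{thm:main}). This is within the bound~\eqref{eq:old}, and it is $O(nm)$ for constant $l$ and $\eps$ (Corollary~\ref{cor:main}).
\end{itemize}

The proof is in Section~\ref{sec:single}. Its starting point is that the norm of a time series is its Fr\'echet distance from zero. Hence, if $b$ has norm $1$ and $wb$ fits $x$ with error $e$, then $|w|$ is within $e$ of $\|x\|_\infty$. This has two consequences. First, $O(1/\eps)$ trial weights suffice to estimate the error, so we never compute it exactly. Second, two base curves that fit the same data are close to each other up to sign. A good curve for the half of the input with the larger total norm is therefore close to the optimum for the whole input, and the grid search can supply its own starting point by recursion.

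The proof needs no separate constant-factor algorithm for $n$ curves, optimal simplification, arrangement, linear programming or dimension reduction. The only facts it takes from the literature are that $d_F$ satisfies the triangle inequality and can be computed in time $O(ml)$.

In Section~\ref{sec:several}, which the main result does not use, we treat the remaining algorithms of~\cite{DHPS26}. Here $k$, $l$ and $\eps$ are constants.
\begin{itemize}
\item The distance from a time series to the span of $k$ given curves can be computed exactly in time $O(m^{k+2})$, compared with $O(m^{2k+2.5})$ (Theorem~\ref{thm:projection}).
\item If the $k$ base curves must come from a finite set $C$, a $(1+\eps)$-approximation can be computed in time $O(nm+|C|^kn)$, compared with $\tilde O(nm+|C|^kn)$ (Theorem~\ref{thm:finite}).
\end{itemize}

\section{Preliminaries}

A \emph{time series}, or \emph{curve}, of complexity $m$ is a vector $x\in\RR^m$. We write $\|x\|$ for $\|x\|_\infty$ and $[m]$ for $\{1,\dots,m\}$.

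\begin{definition}[traversal]
A \emph{traversal} of $[m_0]\times\dots\times[m_k]$ is a sequence of index tuples that leads from $(1,\dots,1)$ to $(m_0,\dots,m_k)$ by adding a nonzero vector of $\{0,1\}^{k+1}$ in each step.
\end{definition}

\begin{definition}[discrete Fr\'echet distance]
For $x\in\RR^m$ and $y\in\RR^l$, let
\[
d_F(x,y)=\min_T\max_{(i,j)\in T}|x_i-y_j|,
\]
where $T$ ranges over the traversals of $[m]\times[l]$. For a set $Y$, let $d_F(x,Y)=\inf_{y\in Y}d_F(x,y)$.
\end{definition}

The function $d_F$ is symmetric, satisfies the triangle inequality, and can be computed in time $O(ml)$~\cite{EM94}. The next properties are immediate from the definition.

\begin{observation}\label{obs:basic}
Let $x$ and $y$ be time series and let $\lambda\in\RR$.
\begin{enumerate}
\item[(a)] We have $d_F(\lambda x,\lambda y)=|\lambda|\,d_F(x,y)$ and $d_F(x,0)=\|x\|$. If $x$ and $y$ have the same complexity, then $d_F(x,y)\le\|x-y\|$.
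\item[(b)] Every entry of either series is within $d_F(x,y)$ of some entry of the other.
\end{enumerate}
\end{observation}

\begin{definition}[Fr\'echet span~\cite{DHPS26}]
An \emph{expansion} of a curve replaces each entry by one or more consecutive copies of it. For $B=\{b_1,\dots,b_k\}\subset\RR^l$, the set $\spann(B)$ consists of all sums $w_1\hat b_1+\dots+w_k\hat b_k$, where $w\in\RR^k$ and the $\hat b_h$ are expansions of the $b_h$ to a common length.
\end{definition}

\section{Problem statement}

Both of the following problems were posed in~\cite{DHPS26}.

\begin{problem}[Fr\'echet Decomposition]\label{prob:decomposition}
The input consists of integers $k,l\ge1$ and a set $P\subset\RR^m$ of $n$ time series. Choose a set $B$ of $k$ curves in $\RR^l$ so that
\[
\cost(P,B)=\sum_{x\in P}d_F(x,\spann(B))
\]
is as small as possible.
\end{problem}

\begin{problem}[Fr\'echet Projection Distance]\label{prob:projection}
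For fixed $k$ and $l$, determine $d_F(x,\spann(B))$ from $x\in\RR^m$ and $B=\{b_1,\dots,b_k\}\subset\RR^l$.
\end{problem}

A curve has distance $0$ from each of its expansions. For $k=1$ the objective is therefore
\[
\cost(P,b)=\sum_{x\in P}e(x,b),\qquad\text{where}\quad e(x,b)=\min_{w\in\RR}d_F(x,wb).
\]

\section{$(1+\eps)$-approximation for one base curve $(k=1)$}\label{sec:single}

Call $b\in\RR^l$ a \emph{unit curve} if $\|b\|=1$. Multiplying $b$ by a nonzero number does not change its cost, and $b=0$ is never better than another curve, so it suffices to consider unit curves. A zero input series costs nothing, so we assume that $0\notin P$ and $P\neq\emptyset$. The \emph{mass} of $P$ is $\mu(P)=\sum_{x\in P}\|x\|>0$.

We deal with signs by setting
\[
\rho(x,y)=\min\{d_F(x,y),\,d_F(x,-y)\},\qquad\text{so that}\qquad e(x,b)=\min_{w\ge0}\rho(x,wb).
\]
The function $\rho$ is symmetric and has the properties in Observation~\ref{obs:basic}(a). It satisfies the triangle inequality because $d_F(x,\sigma\tau z)\le d_F(x,\sigma y)+d_F(y,\tau z)$ for $\sigma,\tau\in\{-1,1\}$.

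We may assume $\eps\le1$. Let
\[
N=\lceil 1000/\eps\rceil\qquad\text{and}\qquad G=\{i/N \mid i\in\ZZ,\ |i|\le N\}.
\]
For $a\in\RR$ and $r\ge0$, every point of $[a-r,a+r]$ is within $r/(2N)$ of the grid $a+rG$. We estimate the error of a unit curve $b$ by trying the weights on such a grid:
\[
D(x,b)=\rho(x,\|x\|\,b),\qquad
\tilde e(x,b)=\min_{w\,\in\,\|x\|+D(x,b)G}\rho(x,wb),\qquad
\est(P,b)=\sum_{x\in P}\tilde e(x,b).
\]
Computing $\est(P,b)$ takes time $O(Nnml)$. We can now state the algorithm. Its base case uses a set $A_l(x)$ of at most $l$ entries of $x$, which is chosen greedily in Lemma~\ref{lem:greedy}.

\begin{algorithm}[H]
\caption{\label{alg:main}}
\begin{algorithmic}[1]
\Procedure{\texttt{BaseCurve}}{$P$}
\If{$P=\{x\}$}
\State $z\gets$ a curve in $A_l(x)^l$ that minimizes $d_F(x,z)$
\State $c\gets z/\|z\|$ \Comment{any unit curve if $z=0$}
\Else
\State Split $P$ arbitrarily into parts of sizes $\lceil |P|/2\rceil$ and $\lfloor |P|/2\rfloor$
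\State $c\gets\texttt{BaseCurve}(Q)$, where $Q$ is a part with $\mu(Q)\ge\mu(P)/2$
\EndIf
\State $r\gets 20\est(P,c)/\mu(P)$
\State $V\gets\{-1,1\}\cup\big([-1,1]\cap\bigcup_{j\in[l]}(c_j+rG)\big)$
\State \Return a unit curve $b'\in V^l$ that minimizes $\est(P,b')$
\EndProcedure
\end{algorithmic}
\end{algorithm}

The first lemma contains everything we need to know about the weights.

\begin{lemma}\label{lem:weights}
For every time series $x$ and all unit curves $b$ and $c$,
\begin{enumerate}
\item[(i)] $e(x,c)\le e(x,b)+2\|x\|\,\rho(b,c)$,
\item[(ii)] $\|x\|\,\rho(b,c)\le 2e(x,b)+2e(x,c)$,
\item[(iii)] $e(x,b)\le\tilde e(x,b)\le(1+1/N)\,e(x,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e=e(x,b)=\rho(x,wb)$ with $w\ge0$. The curves $x$ and $wb$ have distances $\|x\|$ and $w$ from $0$. Hence the triangle inequality gives
\begin{equation}\label{eq:weight}
\big|\,w-\|x\|\,\big|\le e
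\qquad\text{and then}\qquad
e\le D(x,b)\le e+\big|\,w-\|x\|\,\big|\le 2e.
\end{equation}

(i) The weight $0$ shows that $e\le\|x\|$, so $w\le2\|x\|$. Now use $e(x,c)\le\rho(x,wc)\le e+w\,\rho(b,c)$.

(ii) We have $\|x\|\,\rho(b,c)=\rho(\|x\|\,b,\|x\|\,c)\le D(x,b)+D(x,c)$. Apply~\eqref{eq:weight} to $b$ and to $c$.

(iii) The lower bound holds by the definition of $e$. By~\eqref{eq:weight}, $w$ is within $D(x,b)$ of $\|x\|$, so some trial weight $w'$ satisfies $|w-w'|\le D(x,b)/(2N)\le e/N$. Then $\rho(x,w'b)\le e+e/N$.
\end{proof}

By (i), the cost is continuous on the compact set of unit curves, so an optimal unit curve exists. The second lemma is Gonzalez's farthest-point argument~\cite{G85}, applied to the entries of one time series.

\begin{lemma}\label{lem:greedy}
Given $x\in\RR^m$ and $L\in\NN$, one can compute in time $O(mL)$ a set $A_L(x)$ of at most $L$ reals and a number $s\ge0$ such that every entry of $x$ is within $s$ of $A_L(x)$, and $s\le2\,d_F(x,y)$ for every curve $y$ with at most $L$ distinct values.
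\end{lemma}

\begin{proof}
Let $a_1=x_1$. For $j=2,\dots,L+1$, let $a_j$ be an entry of $x$ farthest from $\{a_1,\dots,a_{j-1}\}$. If we maintain the distances, each step takes time $O(m)$. Let $A_L(x)=\{a_1,\dots,a_L\}$ and let $s$ be the distance from $a_{L+1}$ to this set. Any two of $a_1,\dots,a_{L+1}$ differ by at least $s$. By Observation~\ref{obs:basic}(b) and the pigeonhole principle, two of them are within $d_F(x,y)$ of the same value of $y$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P\subset\RR^m$ be a set of $n$ time series, let $l\in\NN$ and let $\eps\in(0,1]$. Algorithm~\ref{alg:main} runs in time $O(l/\eps)^l\cdot nml$ and returns a unit curve $b'\in\RR^l$ with
\[
\cost(P,b')\le(1+\eps)\min_{b\in\RR^l}\cost(P,b).
\]
\end{theorem}

\begin{proof}
We use induction on $n$. Let $b^*$ be an optimal unit curve, $\OPT=\cost(P,b^*)$ and $\mu=\mu(P)$. If $n=1$, put $Q=P$. In all cases $\mu(Q)\ge\mu/2$ and $\cost(Q,b^*)\le\OPT$.

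\medskip\noindent\emph{The curve $c$ fits $Q$.}
We claim that $\cost(Q,c)\le4\,\OPT$. For $n>1$, induction gives $\cost(Q,c)\le(1+\eps)\cost(Q,b^*)\le2\,\OPT$. For $P=\{x\}$, let $y$ be a multiple of $b^*$ with $d_F(x,y)=\OPT$. Every entry of $y$ is within $\OPT$ of an entry of $x$, and hence within $3\,\OPT$ of $A_l(x)$ by Lemma~\ref{lem:greedy}. So some curve in $A_l(x)^l$ is within $3\,\OPT$ of $y$, and $e(x,c)\le d_F(x,z)\le4\,\OPT$.

\medskip\noindent\emph{The curve $c$ is near $b^*$.}
Summing Lemma~\ref{lem:weights}(ii) over $Q$ gives $(\mu/2)\,\rho(b^*,c)\le2\,\OPT+8\,\OPT$, that is, $\mu\,\rho(b^*,c)\le20\,\OPT$. Summing part (i) over $P$ then gives $\cost(P,c)\le41\,\OPT$. By part (iii) we get $\OPT\le\est(P,c)\le42\,\OPT$, and therefore
\[
\rho(b^*,c)\le r\le840\,\OPT/\mu.
\]

\medskip\noindent\emph{The grid contains a good curve.}
Replacing $b^*$ by $-b^*$ if necessary, we have $d_F(b^*,c)\le r$. Every entry of $b^*$ is then within $r$ of some $c_j$, and so within $r/(2N)$ of a point of $c_j+rG$. If that point lies outside $[-1,1]$, then $-1$ or $1$ is closer still. Round each entry of $b^*$ to a nearest element of $V$. Entries equal to $\pm1$ do not move, so the result is a unit curve $b\in V^l$ with $\|b-b^*\|\le r/(2N)$. By parts (iii) and (i) of Lemma~\ref{lem:weights},
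\[
\cost(P,b')\le\est(P,b')\le\est(P,b)
\le\Big(1+\frac1N\Big)\Big(\OPT+\frac{\mu r}{N}\Big)
\le\Big(1+\frac1N\Big)\Big(1+\frac{840}{N}\Big)\OPT.
\]
Since $N\ge1000/\eps\ge1000$, this is at most $(1+842/N)\,\OPT\le(1+\eps)\,\OPT$.

\medskip\noindent\emph{Running time.}
We have $|V|\le l(2N+1)+2\le3lN$. A unit curve has an entry equal to $\pm1$, so $V^l$ contains at most $2l(3lN)^{l-1}$ unit curves, which we list by choosing that entry first. Each is evaluated in time $O(Nnml)$. The search for $z$ in the base case takes time $O(l^l\cdot ml)$. Apart from its recursive call, a call on $n$ series thus takes time $O((3lN)^l\,nml)$. For $n\ge2$ the recursive call has at most $\lceil n/2\rceil\le2n/3$ series, so the total time is of the same order.
\end{proof}

\begin{corollary}\label{cor:main}
For constant $l$ and $\eps$, a $(1+\eps)$-approximation for Problem~\ref{prob:decomposition} with $k=1$ can be computed in time $O(nm)$.
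\end{corollary}

\section{Algorithms for several base curves}\label{sec:several}

Throughout this section $k$ and $l$ are constants. Let $J=[l]^k$. For $B=\{b_1,\dots,b_k\}$ and $j\in J$, put $\beta_j=((b_1)_{j_1},\dots,(b_k)_{j_k})\in\RR^k$. For a finite nonempty set $S\subset\RR\times J$, let $\LP_B(S)$ be the value of the following feasible and bounded linear program in $(w,r)\in\RR^{k}\times\RR$:
\[
\text{minimize } r\quad\text{subject to}\quad -r\le u-\langle w,\beta_j\rangle\le r\quad\text{for all }(u,j)\in S.
\]
Choosing expansions of $b_1,\dots,b_k$, and matching their weighted sum to $x\in\RR^m$, amounts to choosing one traversal $T$ of $[m]\times J$. Indeed, we record the current indices in all $k+1$ curves and delete repetitions. Conversely, the coordinates of $T$ specify the expansions and the matching. With $S(x,T)=\{(x_i,j)\mid(i,j)\in T\}$, this gives
\begin{equation}\label{eq:lp}
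d_F(x,\spann(B))=\min_{w\in\RR^k}\ \min_T\max_{(i,j)\in T}|x_i-\langle w,\beta_j\rangle|=\min_T\LP_B(S(x,T)).
\end{equation}
The traversals are the source--sink paths of a directed acyclic graph of size $O(m)$. For fixed $w$, a best traversal is thus a bottleneck path, and dynamic programming finds it in time $O(m)$, as in~\cite{DHPS26}.

\subsection{Projection Distance Problem}

We follow the usual approach to the Fr\'echet distance under transformations, which is to list candidate transformations and evaluate each of them (see, e.g.,~\cite{JXZ08,BCDKNR25}).

\begin{theorem}\label{thm:projection}
Problem~\ref{prob:projection} can be solved exactly in time $O(m^{k+2})$.
\end{theorem}

\begin{proof}
Consider the $2ml^k$ equations $r=\pm(x_i-\langle w,\beta_j\rangle)$. For every consistent set of at most $k+1$ of them, compute one solution $(w,r)$ and find a best traversal for $w$. Return the least error found. This takes time $O(m^{k+1}\cdot m)$, and by~\eqref{eq:lp} the result is at least $d_F(x,\spann(B))$.

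In a feasible and bounded linear program with $d$ variables, the optimum is attained on a whole minimal face, and such a face is the solution set of at most $d$ constraints taken with equality~\cite[Section~8.5]{S86}. Applied to $\LP_B(S(x,T))$ for an optimal $T$, this shows that one of the tested vectors $w$ is optimal.
\end{proof}

\subsection{Fr\'echet Decomposition Problem with a finite candidate set}

Suppose that $B$ must be a $k$-element subset of a given finite set $C\subset\RR^l$ with $|C|\ge k$. Applying Theorem~\ref{thm:projection} to all subsets and all input series solves this problem exactly in time $O(|C|^knm^{k+2})$.

For a faster approximation we borrow two ideas from the dimension reduction in~\cite{DHPS25}: round each input series to constantly many values, and record how these values can be matched. We use this record directly, so we need not construct a shorter series from it.

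\begin{theorem}\label{thm:finite}
For constant $k$, $l$ and $\eps\in(0,1]$, one can compute in time $O(nm+|C|^kn)$ a $k$-element subset of $C$ whose cost is at most $1+\eps$ times that of a best such subset.
\end{theorem}

\begin{proof}
Let $N$ and $G$ be as in Section~\ref{sec:single}. For $x\in P$, apply Lemma~\ref{lem:greedy} with $L=l^k$ and let $U=A_L(x)+sG$, a set of constant size. Round each entry of $x$ to a nearest element of $U$, and call the result $x'$. For any $B$, a curve $y\in\spann(B)$ with weight vector $w$ takes only the values $\langle w,\beta_j\rangle$, of which there are at most $L$. Hence $d_F(x,x')\le s/(2N)\le d_F(x,y)/N$, and the triangle inequality gives
\[
(1-1/N)\,d_F(x,\spann(B))\le d_F(x',\spann(B))\le(1+1/N)\,d_F(x,\spann(B)).
\]
Since $(N+1)/(N-1)\le1+\eps$, it suffices to find a best subset for the rounded series.

Call $S\subseteq U\times J$ \emph{admissible} if it contains $S(x',T)$ for some traversal $T$. This does not depend on $B$, and one reachability computation decides it in time $O(m)$. There are constantly many sets $S$, so we can list the admissible ones in time $O(m)$. Adding constraints cannot decrease $\LP_B$, so~\eqref{eq:lp} yields
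\[
d_F(x',\spann(B))=\min\{\LP_B(S)\mid S\text{ is admissible}\}.
\]
After $O(nm)$ preprocessing, each of the at most $|C|^kn$ pairs $(B,x)$ therefore requires constantly many linear programs of constant size.
\end{proof}

The constant hidden in Theorem~\ref{thm:finite} is exponential in $|U\times J|=O(l^{2k}/\eps)$.

\end{document}
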